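\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\nb}{\overline{\nabla}}

\begin{document}
\title{Conformal completion of expanding vacuum spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize, in terms of the physical metric alone, the four-dimensional vacuum spacetimes with positive cosmological constant that have a smooth future conformal boundary. Such a boundary exists wherever an expanding family of freely falling observers measures bounded tidal forces and a shear that stays below half of the Kasner value. If the shear is below a universal constant, no curvature bound is needed. We assume no symmetry, no rate of decay and no bound on derivatives. In the spatially compact case we deduce a characterization by strict $1/16$-pinching of timelike sectional curvatures, and we prove that a spacetime with a $C^2$ completion has a smooth one.
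\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A positive cosmological constant is expected to erase the irregularities of an expanding universe. This is the cosmic no-hair conjecture of Gibbons and Hawking \cite{GH}; see \cite{AR} for a precise formulation. The strongest way for a spacetime to lose its hair is to acquire a smooth conformal boundary in the sense of Penrose \cite{Penrose}. Penrose's condition refers to an unphysical metric on a larger manifold, and it involves infinitely many derivatives. The problem considered in this paper is to recognize it from the physical metric.

All spacetimes below are smooth, connected, four-dimensional and satisfy $\Ric_g=3g$. The model is de Sitter space, whose expanding half carries the metric
\[ g=-dt^2+e^{2t}dy^2=\tau^{-2}(-d\tau^2+dy^2),\qquad \tau=e^{-t}. \]
The observers $y=\mathrm{const}$ fall freely and recede from one another isotropically, and $\tau^2g$ is smooth up to $\tau=0$. In general, a \emph{$C^k$ future completion} of a spatially compact spacetime $(M,g)$ is a manifold $\overline M=M\cup\cI$ with compact boundary $\cI$, together with a $C^k$ defining function $\Omega$, smooth on $M$, such that $\Omega^2g$ extends to a $C^k$ Lorentzian metric on $\overline M$. We require that $\cI$ be spacelike, lie to the future of $M$, and be reached by every future inextendible causal curve. Global results such as those of \cite{AG} assume $k=2$, whereas asymptotic expansions need $k=\infty$.

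Friedrich \cite{F86} parametrized the smoothly completed solutions by data on $\cI$ and proved that they are stable. He points out in \cite[\S3.2]{F15} that this describes them only indirectly, and that no direct characterization of their Cauchy data is known. The stability theory has since been localized and extended \cite{A05,Ringstrom,FS,HV}. It requires smallness in Sobolev norms of high order. Away from this regime, no-hair theorems are known under symmetry assumptions \cite{Wald,AR,CHSV}, and Mondal \cite{Mondal} treats a class of large data of negative Yamabe type. There are also conditional results. Rendall \cite{Rendall} derives full expansions from asymptotic assumptions on the metric and its derivatives, and Schlue \cite{Schlue} derives decay of the Weyl tensor from assumptions on a double null foliation.

The analogous Riemannian problem is better understood. Bahuaud \cite{B} and Bahuaud and Gicquaud \cite{BG} obtain H\"older conformal compactifications from exponential decay of the sectional curvature to $-1$ and of derivatives of the curvature. That regularity is limited even for Einstein metrics: Bahuaud and Lee \cite{BL} give an example with curvature $-1+O(e^{-2r})$ and no $C^2$ compactification. We will see that in Lorentzian signature a pinching condition, with no decay at all, already forces smoothness.

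A \emph{Gaussian region} is a solution of the form
\[ g=-dt^2+g_t\quad\text{on }[0,\infty)\times S, \]
where $S$ is any $3$-manifold, not necessarily compact. Put $T=\partial_t$ and let $K=\nabla T$ be the shape operator of the slices. The \emph{expansion}, \emph{shear} and \emph{shear parameter} are
\[ \theta=\tr K,\qquad \sigma=K-\tfrac13\theta I,\qquad \Sigma=\sqrt{3/2}\,|\sigma|/\theta. \]
Thus $\Sigma=0$ in the model above and $\Sigma=1$ in the Kasner spacetimes. The \emph{tidal operator} is $AX=-R(X,T)T$ for $X\perp T$. For unit $X$, the number $g(AX,X)$ is the sectional curvature of the plane spanned by $T$ and $X$. We have $\tr A=3$, and $A=I$ in de Sitter space.

We call $x\in S$ \emph{regular} if, with $\tau=e^{-t}$, the metric $\tau^2g$ extends to a smooth Lorentzian metric near $(0,x)\in[0,1]\times S$. A condition holds \emph{eventually near $x$} if it holds on $[t_1,\infty)\times V$ for some $t_1$ and some neighbourhood $V$ of $x$. Our first result is the following.

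\begin{maintheorem}\label{thm:1}
Suppose that in a Gaussian region, eventually near $x$,
\begin{equation}\label{S}\tag{S}
\theta>0\quad\text{and}\quad \Sigma\le\Sigma_0\quad\text{for a constant }\Sigma_0<\tfrac12,
\end{equation}
\begin{equation}\label{B}\tag{B}
|A|\text{ is bounded.}
\end{equation}
Then $x$ is regular. Moreover, $K=I+O(e^{-2t})$ and the Weyl tensor is $O(e^{-3t})$ near $x$.
\end{maintheorem}

Condition \eqref{B} concerns only five of the ten components of the Weyl tensor, and the bound may be arbitrarily large. For small shear it can be dropped.

\begin{maintheorem}\label{thm:2}
There is a universal constant $\varepsilon_0>0$ with the following property. If $\theta>0$ and $\Sigma\le\varepsilon_0$ eventually near $x$, then the conclusions of Theorem \ref{thm:1} hold.
\end{maintheorem}

At a regular point $K\to I$ and $A\to I$, so the hypotheses of both theorems are also necessary. In the spatially compact case we obtain a statement that does not refer to a given foliation.

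\begin{maintheorem}\label{thm:3}
Let $(M,g)$ be globally hyperbolic with compact Cauchy surfaces. The following are equivalent.
\begin{enumerate}
\item $(M,g)$ has a $C^2$ future completion.
\item $(M,g)$ has a $C^\infty$ future completion.
\item Some spacelike Cauchy surface has $K\ge0$, its future normal geodesics are complete, and along them
\begin{equation}\label{P}\tag{P}
a^2I\le A\le b^2I\quad\text{for constants }0<a\le b<4a.
\end{equation}
\item The future of some Cauchy surface is a Gaussian region with $\theta>0$ and $\Sigma\le\varepsilon_0$.
\end{enumerate}
\end{maintheorem}

Since $\tr A=3$, condition \eqref{P} holds as soon as $A\ge a^2I$ with $a^2>1/6$. Some restriction of this kind is needed. The Nariai metric $-dt^2+\cosh^2(\sqrt3\,t)\,d\varphi^2+\frac13g_{\mathbb S^2}$ has $\Sigma=1$ and $A=\operatorname{diag}(3,0,0)$, and it has no regular point. We do not know whether $1/2$ can be raised to $1$, or $1/6$ lowered to $0$. We also stress that these theorems characterize spacetimes. They do not give a test on the initial data alone, and they do not show that the hypotheses hold generically, as the full no-hair conjecture would require.

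We now describe the proof. Condition \eqref{S} is what makes the Bel--Robinson energy decay, so the Weyl tensor $W$ tends to zero exponentially in $L^2$. Next we write the Bianchi identity for $\nabla^kW$ in terms of Lorentz boosts. In this form the energy identity has a favourable sign whenever $K\ge0$, and the $L^2$ norm of $\nabla^kW$ grows at most at an exponential rate that \emph{does not depend on $k$}. Interpolation then gives pointwise decay of $W$ and $\nabla W$. To control the nonlinear terms under \eqref{B}, we use the fact that the Riemannian metric $dt^2+g_t$ has bounded Ricci curvature. For small shear we use $K-I$ as a potential for $W$. Finally, decay at any exponential rate is improved to smoothness at $\tau=0$.

Several of the tools are known. Bel--Robinson estimates are used as in \cite{CK,Schlue}, and the interpolation argument is Hamilton's \cite[\S12]{Hamilton}. That a bound on $\nabla T$ can control the curvature was shown by Klainerman and Rodnianski \cite{KR}, on finite time intervals and by a different method. Harmonic radius estimates and the differentiated Riccati system are used for the Riemannian problem in \cite{B,BG}. The last step resembles the arguments of \cite{Rendall,HV} and ends with a regular system of the type introduced by Friedrich.

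Section \ref{sec:background} contains notation and the consequences of the Riccati equation. In Section \ref{sec:decay} we prove that the Weyl tensor decays. In Section \ref{sec:riccati} we construct the boundary and prove the three theorems.

\section{Background and Notation}\label{sec:background}

We work in a Gaussian region and use the convention $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, so that
\[ R(X,Y)Z=g(Y,Z)X-g(X,Z)Y+W(X,Y)Z. \]
Norms and the inner product $\langle\cdot,\cdot\rangle$ refer to the Riemannian metric
\[ h=dt^2+g_t. \]
Integrals are taken with respect to the common volume form of $g$ and $h$. We write $\nabla$ for the connection of $g$, $D$ for that of $g_t$, and $e_1,e_2,e_3$ for an orthonormal frame of the slices. Repeated frame indices are summed, and $U*V$ stands for a universal bilinear expression.

The electric part of the Weyl tensor is $EX=W(X,T)T$, and the magnetic part $B$ is defined in the same way from the Hodge dual of $W$. Both are symmetric and trace-free, and
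\begin{equation}\label{eq:norm}
|W|^2=8(|E|^2+|B|^2)=4\,|W(\cdot,\cdot)T|^2 .
\end{equation}
We will use the following equations.
\begin{itemize}
\item \emph{Riccati equation}
\begin{equation}\label{eq:riccati} \nabla_TK+K^2=A=I-E. \end{equation}
\item \emph{Raychaudhuri equation}
\begin{equation}\label{eq:ray} \partial_t\theta=3-|K|^2=3-\tfrac13\theta^2(1+2\Sigma^2). \end{equation}
\item \emph{Codazzi equation}, for $X,Y\perp T$,
\begin{equation}\label{eq:codazzi} (D_XK)Y-(D_YK)X=W(X,Y)T. \end{equation}
\item \emph{Gauss equation}. The purely spatial components of $W$ are linear functions of $E$, so
\begin{equation}\label{eq:gauss} |\Rm_{g_t}|\le C(1+|E|+|K|^2). \end{equation}
\item \emph{Bianchi identities}. The tensor $W$ is closed and divergence-free in each antisymmetric pair of indices, and consequently $\Box W=R*W$.
\end{itemize}

\subsection{The Riccati equation}

\begin{lemma}\label{lem:basic}
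Assume \eqref{S} eventually near $x$, and put $\delta=(1-2\Sigma_0)/2$. Then, eventually near $x$,
\begin{equation}\label{eq:K}
2\le\theta\le4,\qquad \delta I\le K\le 4I .
\end{equation}
If in addition $\Sigma\le\varepsilon_0\le1/10$, then $|K-I|\le4\varepsilon_0$ eventually near $x$.
\end{lemma}

\begin{proof}
By \eqref{eq:ray}, $3-\theta^2/2\le\partial_t\theta\le3-\theta^2/3$. On a compact neighbourhood of $x$ the initial values of $\theta$ lie between positive constants, so the bounds on $\theta$ follow by comparison. The eigenvalues of $\sigma$ are at most $\sqrt{2/3}\,|\sigma|=\frac23\Sigma\theta$ in absolute value. Hence $K\ge\frac13\theta(1-2\Sigma)I\ge\delta I$, and then $K\le\theta I$. If $\Sigma\le\varepsilon_0$, then \eqref{eq:ray} gives $|\theta-3|\le4\varepsilon_0^2$ eventually, while $|\sigma|\le4\sqrt{2/3}\,\varepsilon_0$.
\end{proof}

\begin{lemma}\label{lem:comparison}
Suppose that the future normal geodesics of a spacelike hypersurface are complete, and that $a^2I\le A\le b^2I$ along them, with $a>0$. Suppose that initially $a_0I\le K\le b_0I$, with $a_0\ge0$. Then there are no focal points, and $k_-(t)I\le K\le k_+(t)I$, where
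\[ k_-'+k_-^2=a^2,\quad k_-(0)=a_0,\qquad k_+'+k_+^2=b^2,\quad k_+(0)=b_0 . \]
\end{lemma}

\begin{proof}
Up to the first focal point, the extreme eigenvalues of $K$ are locally Lipschitz. By \eqref{eq:riccati} they satisfy $k_{\min}'+k_{\min}^2\ge a^2$ and $k_{\max}'+k_{\max}^2\le b^2$ almost everywhere. This gives the bounds. Since $K$ stays bounded, no focal point occurs.
\end{proof}

The functions $k_-$ and $k_+$ converge monotonically to $a$ and $b$.

\subsection{Localization}\label{sec:local}

Assume \eqref{S} eventually near $x$. Choose coordinates $y$ centred at $x$ and a time $t_1\ge 0$ such that the hypotheses in force, and the conclusions of Lemma \ref{lem:basic}, hold on $[t_1,\infty)\times\{|y|\le4\}$. There $|\nabla T|$ and $|\nabla h|$ are bounded by a universal constant.

Since $\partial_tg_t=2g_t(K\cdot,\cdot)$, the slices of this set have volume $O(e^{4t})$, and $\bigl|D|y|\bigr|=O(e^{-\delta t})$. Choose $\rho(t)=C_1e^{-\delta t}$ with $-\rho'\ge2\bigl|D|y|\bigr|$. Fix $t_0\ge t_1+1$ so large that $\rho(t_0)\le1$ and
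\begin{equation}\label{eq:finite}
\int_{\cD}e^{-5t}\le1,\qquad\text{where }\cD=[t_0,\infty)\times\{|y|\le2\}.
\end{equation}
For $s>t_0+1$ define a Lipschitz function with compact support in $\cD$ by
\[ \chi=\Bigl(\min\bigl\{\,s-t,\ \tfrac12(1+\rho(t)-|y|)\,\bigr\}\Bigr)_+ . \]
It satisfies
\begin{equation}\label{eq:chi}
0\le\chi\le1,\qquad|d\chi|\le2,\qquad-\partial_t\chi\ge2|D\chi|,
\end{equation}
and $\chi\ge1/4$ where $|y|\le1/2$ and $t\le s-1$.

In Section \ref{sec:decay}, $C_k$ denotes a constant that depends only on the integer $k$. A constant $C$ may also depend on the solution, but never on $s$ or $t$.

\section{Decay of the Weyl tensor}\label{sec:decay}

This section is devoted to the following estimate.

\begin{prop}\label{prop:decay}
Under the hypotheses of Theorem \ref{thm:1} or of Theorem \ref{thm:2}, there is $\alpha>0$ such that $|W|+|\nabla W|\le Ce^{-\alpha t}$ eventually near $x$.
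\end{prop}

\subsection{The energy identity}

Let $\beta_j$ be the infinitesimal boost in the direction $e_j$,
\[ \beta_jX=g(X,e_j)T-g(X,T)e_j . \]
It exchanges $T$ and $e_j$, and it is skew for $g$ and symmetric for $h$. It acts on covariant tensors by
\[ (\beta_jU)(X_1,\dots,X_m)=\sum_rU(X_1,\dots,\beta_jX_r,\dots,X_m), \]
and this action is again symmetric for $h$. We abbreviate $\nabla_{e_j}$ to $\nabla_j$.

\begin{lemma}\label{lem:bianchi}
The tensor $U=\nabla^kW$ satisfies
\begin{equation}\label{eq:bianchi}
(k+2)\nabla_TU=\beta_j\nabla_jU+F_k ,
\end{equation}
where $F_0=0$ and, for $k\ge1$,
\[ |F_k|\le C_k\Bigl(|\nabla^{k-1}W|+\sum_{i+j=k-1}|\nabla^iW|\,|\nabla^jW|\Bigr). \]
\end{lemma}

\begin{proof}
We have $\sum_jg(X,e_j)e_j=X+g(X,T)T$. Hence, for any covariant tensor $U$,
\[ (\beta_j\nabla_jU)(X_1,\dots,X_m)=\sum_r\Bigl[(\nabla_{X_r}U)(X_1,\dots,T,\dots,X_m)-g(X_r,T)(\dv_rU)(X_1,\dots,\widehat{X_r},\dots,X_m)\Bigr]. \]
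Here $T$ occupies the slot $r$, and $\dv_r$ is the $g$-divergence in that slot.

Take $U=\nabla^kW$, and suppose for a moment that covariant derivatives commute and that $\Box W=0$. Then all the divergences vanish, and each of the $k$ derivative slots contributes $\nabla_TU$. A closed $2$-form $\phi$ satisfies $(\nabla_X\phi)(T,Y)+(\nabla_Y\phi)(X,T)=(\nabla_T\phi)(X,Y)$. So each of the two antisymmetric pairs of $W$ also contributes $\nabla_TU$. This proves the case $k=0$.

For $k\ge1$, each transposition of two adjacent derivatives in $\nabla^{k+1}W$ produces a term $\nabla^i(R*\nabla^jW)$ with $i+j=k-1$. The term $\nabla^{k-1}\Box W$ has the same form. Since $R-W$ is parallel, the estimate follows.
\end{proof}

Define a connection $\nb$ by
\begin{equation}\label{eq:nb}
\nabla_XU=\nb_XU-g(KX,e_l)\,\beta_lU,\qquad\text{with }KT=0 .
\end{equation}
It preserves $g$, $T$ and $h$, and along the slices it agrees with $D$. Put
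\[ P=\langle U,\beta_jU\rangle e_j,\qquad\cQ(U)=K_{jl}\langle\beta_jU,\beta_lU\rangle . \]
Pairing \eqref{eq:bianchi} with $2U$ and using \eqref{eq:nb}, we obtain
\begin{equation}\label{eq:pointwise}
(k+2)\,\partial_t|U|^2-\dv_{g_t}P+2\cQ(U)=2\langle U,F_k\rangle .
\end{equation}
The essential point is that $\cQ(U)\ge0$ for every $k$, because $K\ge0$.

\begin{lemma}\label{lem:energy}
Let $U=\nabla^kW$ and $\omega=\chi^{2k+2}e^{-\mu t}$, with $\mu\in\mathbb R$. Then
\[ \int_\cD\omega\bigl[(k+2)(\mu-\theta)|U|^2+2\cQ(U)\bigr]\le C+2\int_\cD\omega\,|U|\,|F_k| . \]
\end{lemma}

\begin{proof}
Multiply \eqref{eq:pointwise} by $\omega$ and integrate by parts. The logarithmic time derivative of the volume form is $\theta$. The slice $t=t_0$ contributes a constant. The terms in which a derivative falls on $\chi$ appear on the left side, as a nonnegative multiple of
\[ -(k+2)(\partial_t\chi)|U|^2+\langle D\chi,P\rangle . \]
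As $U$ has $k+4$ indices, $|P|\le(k+4)|U|^2\le2(k+2)|U|^2$. So this expression is nonnegative by \eqref{eq:chi}.
\end{proof}

For $k=0$ this is the Bel--Robinson estimate. The next lemma explains the constant $1/2$.

\begin{lemma}\label{lem:algebra}
Every algebraic Weyl tensor satisfies $\beta_j\beta_jW=6W$ and, if $\theta>0$,
\[ \cQ(W)-\theta|W|^2\ge\theta(1-2\Sigma)|W|^2 . \]
\end{lemma}

\begin{proof}
Identify $W$ with the complex matrix $E+iB$. Under the isomorphism $\mathfrak{so}(1,3)\cong\mathfrak{so}(3,\mathbb C)$, the boost $\beta_j$ acts as $\pm i[L_j,\cdot\,]$, where $L_j$ generates the rotations about $e_j$. For a real, symmetric, trace-free $3\times3$ matrix $H$ and each $j$, direct computation gives
\[ |[L_j,H]|^2=4|H|^2-6|He_j|^2 . \]
Summing over $j$ and polarizing proves the first claim.

In an eigenframe of $K$, the same formula and \eqref{eq:norm} give
\[ \cQ(W)-\theta|W|^2=24\sum_{H=E,B}\bigl(\theta|H|^2-2\tr(KH^2)\bigr)=24\sum_{H=E,B}\bigl(\tfrac13\theta|H|^2-2\tr(\sigma H^2)\bigr). \]
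Since $\tr H^4=\frac12|H|^4$, the trace-free part of $H^2$ has norm $|H|^2/\sqrt6$. Therefore
\[ 2\tr(\sigma H^2)\le\tfrac2{\sqrt6}|\sigma||H|^2=\tfrac23\theta\Sigma|H|^2 , \]
and the inequality follows from \eqref{eq:norm}.
\end{proof}

In our situation $\theta(1-2\Sigma)\ge4\delta$. Lemma \ref{lem:energy} with $k=0$ and $\mu=-2\delta$ therefore yields
\begin{equation}\label{eq:L2}
\|\chi e^{\delta t}W\|_{L^2(\cD)}\le C .
\end{equation}

\subsection{Interpolation}

Fix $k\ge2$. For $0\le j\le k$ set
\[ V_j=\chi^{j+1}e^{-\lambda_jt}|\nabla^jW|,\qquad n_j=\|V_j\|_{L^{p_j}(\cD)} . \]
These norms are finite because $\chi$ has compact support. We use two families of exponents:
\[ \text{(I)}\quad p_j=\frac{2k+2}{j+1},\ \ \lambda_j=\frac5{p_j};\qquad\qquad\text{(II)}\quad p_j=2,\ \ \lambda_j=-\delta+\frac jk\Bigl(\frac52+\delta\Bigr). \]
In each family the differences $1/q=1/p_{j+1}-1/p_j$ and $\lambda=\lambda_{j+1}-\lambda_j$ do not depend on $j$, and $\|e^{-\lambda t}\|_{L^q(\cD)}\le1$. For (I) this is \eqref{eq:finite}, and for (II) we have $q=\infty$. The two families give the same value of $n_k$.

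\begin{lemma}\label{lem:interp}
For either family and $0<j<k$,
\begin{equation}\label{eq:three}
n_j^2\le C_k\,n_{j-1}(n_j+n_{j+1})+C .
\end{equation}
If $|K-I|\le\varepsilon$ on $\cD$, then for the family \emph{(I)} this also holds for $j=0$, with $n_{-1}=\varepsilon$.
\end{lemma}

\begin{proof}
Let $p=p_j$, $U=\nabla^jW$ and $\omega=\chi^{(j+1)p}e^{-p\lambda_jt}$. We integrate by parts in
\[ n_j^p=\int\omega|U|^{p-2}\langle U,\nabla\nabla^{j-1}W\rangle . \]
As $\nabla h$ is universally bounded, the result is
\begin{align*}
n_j^p&\le C+C_k\int|\nabla^{j-1}W|\Bigl(\omega|U|^{p-2}|\nabla U|+(\omega+|d\omega|)|U|^{p-1}\Bigr)\\
&\le C+C_k\int\Bigl(V_{j-1}V_j^{p-2}V_{j+1}+e^{-\lambda t}V_{j-1}V_j^{p-1}\Bigr).
\end{align*}
H\"older's inequality gives $n_j^p\le C+C_kn_{j-1}n_j^{p-2}(n_{j+1}+n_j)$. If $n_j\ge1$ we divide by $n_j^{p-2}$, and otherwise \eqref{eq:three} is trivial.

For $j=0$, define $\eta$ by $\nabla_XT=X+g(X,T)T+\eta X$. Then $\eta T=0$, and $\eta=K-I$ on the slices, so $|\eta|\le\varepsilon$. Differentiating and antisymmetrizing gives
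\[ Z(X,Y):=W(X,Y)T=(\nabla_X\eta)Y-(\nabla_Y\eta)X+g(Y,T)\eta X-g(X,T)\eta Y . \]
By \eqref{eq:norm}, $|W|=2|Z|$, and $|\nabla Z|$ is at most a universal multiple of $|\nabla W|+|W|$. Substitute the formula for one factor $Z$ in $\int\omega|Z|^{p-2}\langle Z,Z\rangle$ and integrate by parts as before. We obtain
\[ n_0^p\le C+C_k\,\varepsilon\int\bigl(V_0^{p-2}V_1+e^{-\lambda t}V_0^{p-1}\bigr), \]
and we conclude in the same way.
\end{proof}

\begin{lemma}\label{lem:convex}
Let $j_0\in\{-1,0\}$. Suppose that \eqref{eq:three} holds for $j_0<j<k$ and that $n_{j_0}\le\nu$, where $\nu>0$ is independent of $s$. Then
\[ n_j\le C_k\,\nu^{1-\vartheta_j}(C+n_k)^{\vartheta_j},\qquad\vartheta_j=\frac{j-j_0}{k-j_0}. \]
\end{lemma}

\begin{proof}
Choose $L\ge1$ so that $\nu^2L^2$ exceeds the constant $C$ in \eqref{eq:three}. Put
\[ N_j=\max\{\nu L^{j-j_0},n_{j_0},\dots,n_j\}. \]
This sequence is nondecreasing and $N_{j_0}=\nu$. Whichever entry attains the maximum, we have $N_j^2\le C_kN_{j-1}N_{j+1}$ for $j_0<j<k$. Thus $\log N_j$ is convex up to a bounded error, and $N_j\le C_k\nu^{1-\vartheta_j}N_k^{\vartheta_j}$. In particular $N_{k-1}\le\frac12N_k+C$, by Young's inequality. Since $N_k\le C+N_{k-1}+n_k$, it follows that $N_k\le C+2n_k$.
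\end{proof}

Now take $\mu=5$ in Lemma \ref{lem:energy} and discard the term $\cQ(U)\ge0$. For the family (I), the relation $i+j=k-1$ implies $1/p_i+1/p_j=1/2$ and $\lambda_i+\lambda_j=5/2$. Since $\theta\le4$, Lemma \ref{lem:bianchi} and H\"older's inequality give
\begin{equation}\label{eq:top}
n_k^2\le C+C_k\,n_k\Bigl(n_{k-1}+\sum_{i+j=k-1}n_in_j\Bigr).
\end{equation}

\subsection{Harmonic charts}

Under \eqref{B} we need a bound on $n_0$, which involves the magnetic part of $W$. We use the following form of a theorem of Anderson \cite{A90}; see also \cite[\S2.2]{CN}.

\begin{theorem}\label{thm:anderson}
There are constants $\varepsilon_1,c_1>0$ with the following property. Let $h$ be a smooth Riemannian metric on the Euclidean ball $B_r\subset\mathbb R^4$ such that
\[ (1-\varepsilon_1)h_{\mathrm{eucl}}\le h\le(1+\varepsilon_1)h_{\mathrm{eucl}},\qquad|\Ric_h|\le\varepsilon_1r^{-2}. \]
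Then $B_{c_1r}$ lies in a harmonic chart in which $h$ has scale-invariant $W^{2,p}$ bounds for all $p<\infty$. In particular $\int_{B_{c_1r}}|\Rm_h|^p\le C(p)\,r^{4-2p}$.
\end{theorem}

\begin{lemma}\label{lem:Lp}
Assume \eqref{S} and \eqref{B}. There is $r>0$ such that every point of $\cD$ is the centre of a chart $B_r$ in which $h$ satisfies the hypotheses of Theorem \ref{thm:anderson}. Moreover,
\[ \int_\cD e^{-5t}|W|^p<\infty\qquad\text{for all }1\le p<\infty . \]
\end{lemma}

\begin{proof}
By \eqref{eq:gauss} the slices have uniformly bounded curvature. We first bound their injectivity radius at the points with $|y|\le2$.

Choose $\iota>0$ so small that at such points the injectivity radius of $g_{t_1}$ is at least $\iota$, and the closed $g_{t_1}$-balls of radius $10\iota$ lie in $\{|y|<4\}$. Since $g_t$ increases with $t$, the same inclusion holds for all $t\ge t_1$. By the curvature bound we may also assume that the differential of the exponential map of each $g_t$ changes lengths by a factor of at most $1.1$, in either direction, up to the radius $10\iota$.

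Suppose that the injectivity radius of $g_t$ at $y$ is at least $\iota$, and let $t\le t'\le t+1/6$. Then $g_t\le g_{t'}\le4g_t$ by \eqref{eq:K}. If the injectivity radius of $g_{t'}$ at $y$ were less than $\iota$, Klingenberg's lemma would give a nonconstant $g_{t'}$-geodesic loop at $y$ of length less than $2\iota$. Its $g_t$-length is also less than $2\iota$. In $g_t$-normal coordinates it contracts radially through loops at $y$ of $g_t$-length at most $3\iota$, hence of $g_{t'}$-length at most $6\iota$. This homotopy lifts through the exponential map of $g_{t'}$, so the loop lifts to a closed curve. This is absurd, because its lift is a segment. By induction, the injectivity radius is at least $\iota$ for all $t\ge t_1$.

Use $g_t$-normal coordinates at $y$ together with the time coordinate. By Rauch's theorem and the bound on $K$, the metric $h$ is Euclidean up to a factor $1+O(r)$ on the ball of radius $r$ about $(t,y)$, uniformly on $\cD$.

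The Ricci tensor of $h$ is given, for $X\perp T$, by
\begin{gather*}
\Ric_h(T,T)=-\partial_t\theta-|K|^2=-3,\qquad\Ric_h(T,X)=(\dv K-d\theta)(X)=0,\\
\Ric_h|_{TS}=\Ric_{g_t}-\nabla_TK-\theta K .
\end{gather*}
The second identity is the trace of \eqref{eq:codazzi}. By \eqref{eq:riccati}, \eqref{eq:gauss} and \eqref{B}, the tensor $\Ric_h$ is bounded. The first claim follows for small $r$.

The left side of \eqref{eq:codazzi} is also a component of $\Rm_h$, so $|W|\le C(|E|+|\Rm_h|)$. By Theorem \ref{thm:anderson}, the integral of $|W|^p$ over an $h$-ball of small fixed radius centred in $\cD$ is at most a constant times the volume of the concentric ball of half the radius. Cover $\cD$ by such balls so that the half balls are disjoint. Then $\int_\cD e^{-5t}|W|^p$ is at most a constant times the integral of $e^{-5t}$ over $[t_1,\infty)\times\{|y|\le4\}$, which is finite.
\end{proof}

\subsection{Pointwise decay}

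\begin{proof}[Proof of Proposition \ref{prop:decay}]
In the case of Theorem \ref{thm:2} we take $\Sigma_0=1/4$, so that $\delta=1/4$, and we put $\varepsilon=4\varepsilon_0$. Let $k$ be the least integer with $k\ge24/\delta$. In the case of Theorem \ref{thm:2} this is $k=96$.

We first show that $n_k\le C$, using the family (I). Under \eqref{B}, Lemma \ref{lem:Lp} gives $n_0\le C$. By Lemma \ref{lem:convex} with $j_0=0$, the bracket in \eqref{eq:top} is at most $C(C+n_k)^{(k-1)/k}$. Hence $n_k\le C$.

In the case of Theorem \ref{thm:2}, we apply Lemma \ref{lem:convex} with $j_0=-1$ and $\nu=\varepsilon$. Now $\vartheta_i+\vartheta_j=1$ when $i+j=k-1$, so
\[ n_k^2\le C+Cn_k(C+n_k)^{k/(k+1)}+C_k\,\varepsilon\,n_k(C+n_k). \]
We choose $\varepsilon_0$ so that $C_k\varepsilon\le1/2$ and $\varepsilon\le1/80$. This choice is universal, and again $n_k\le C$.

We now pass to the family (II). Here $n_0\le C$ by \eqref{eq:L2}, and $n_k\le C$. By Lemma \ref{lem:convex} all the $n_j$ are bounded. For $j\le4$ we have $\lambda_j\le-\delta+12/k\le-\delta/2$. Letting $s\to\infty$ gives
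\begin{equation}\label{eq:H4}
\sum_{j=0}^4\ \int_{t\ge t_0,\ |y|\le1/2}e^{\delta t}|\nabla^jW|^2<\infty .
\end{equation}

The functions $u_j=|\nabla^jW|$ are locally Lipschitz, with $|du_j|\le C(u_j+u_{j+1})$. In dimension four we have the embeddings
\[ W^{1,2}\subset L^4,\qquad W^{1,4}\subset L^8,\qquad W^{1,8}\subset L^\infty . \]
Applying them in turn in a chart, we bound $u_0$ and $u_1$ by the $L^2$ norms of $u_0,\dots,u_4$. Consider a point $(t,y)$ with $|y|\le1/4$ and $t$ large.

Under \eqref{B}, we use the chart of Lemma \ref{lem:Lp}. Then \eqref{eq:H4} gives $u_0+u_1\le Ce^{-\delta t/2}$.

In the case of Theorem \ref{thm:2}, we use the coordinates $(t'-t,\,e^t(y'-y))$ on a unit ball. Since $|K-I|\le\varepsilon$, in these coordinates
\[ C^{-1}e^{-2\varepsilon t}h_{\mathrm{eucl}}\le h\le Ce^{2\varepsilon t}h_{\mathrm{eucl}} . \]
Converting the $L^2$ norms costs a factor $Ce^{2\varepsilon t}$, and each of the three embeddings costs a factor $Ce^{\varepsilon t}$. Hence $u_0+u_1\le Ce^{(5\varepsilon-1/8)t}\le Ce^{-t/16}$.
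\end{proof}

\section{Analysis of the Riccati system}\label{sec:riccati}

We now show that decay at any exponential rate produces a smooth boundary.

\begin{prop}\label{prop:smooth}
Suppose that, eventually near $x$, $K$ is positive and bounded and $|W|+|\nabla W|\le Ce^{-\alpha t}$ with $\alpha>0$. Then $x$ is regular, and $K=I+O(e^{-2t})$ and $|W|=O(e^{-3t})$ near $x$.
\end{prop}

\begin{proof}
We may assume that $\alpha$ is irrational and less than $1$, and that the hypotheses hold for $|y|\le2$ and large $t$. Let the frame $e_i$ be parallel along $T$, and define
\[ e_i=e^{-t}f_i^a\,\partial_{y^a},\qquad\gamma_{ijl}=g(\nabla_{e_i}e_j,e_l),\qquad\kappa=K-I . \]
Let $w$ be the vector of frame components of $W$. We have $[T,e_i]=-K_{ij}e_j$, and therefore
\[ \partial_t\gamma_{ijl}=g(W(T,e_i)e_j,e_l)-K_{im}\gamma_{mjl}. \]
Combining this with \eqref{eq:riccati}, with \eqref{eq:bianchi} for $k=0$, and with \eqref{eq:nb} and Lemma \ref{lem:algebra}, we obtain the system
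\begin{equation}\label{eq:system}
\left\{\begin{aligned}
\partial_tf&=-\kappa f,\\
\partial_t\gamma&=-\gamma+\kappa*\gamma+\ell_1w,\\
\partial_t\kappa&=-2\kappa-\kappa^2+\ell_2w,\\
\partial_tw&=-3w+\tfrac12e^{-t}f_j^a\beta_j\partial_aw+\gamma*w+\kappa*w .
\end{aligned}\right.
\end{equation}
Here $\ell_1$ and $\ell_2$ are constant linear maps, and the $\beta_j$ are constant symmetric matrices. In the rest of the proof $\partial$ denotes derivatives in $y$.

\emph{Step 1: pointwise estimates.} The third equation reads $\partial_t\kappa=-(I+K)\kappa+\ell_2w$, and $K>0$. Hence $\kappa=O(e^{-\alpha t})$. The first two equations then show that $f$ and $f^{-1}$ are bounded and that $\gamma=O(e^{-\alpha t})$. The bound on $\nabla W$ gives $\partial w=O(e^{(1-\alpha)t})$.

As in \cite{B,BG}, we differentiate the Riccati system tangentially:
\[ \partial_t\partial\kappa=-2\partial\kappa+\kappa*\partial\kappa+\ell_2\partial w,\qquad\partial_t\partial f=-\kappa\,\partial f-(\partial\kappa)f . \]
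Since $\kappa$ is integrable in time, Gronwall's inequality gives first $\partial\kappa=O(e^{(1-\alpha)t})$ and then $\partial f=O(e^{(1-\alpha)t})$. In summary,
\begin{equation}\label{eq:rough}
|\gamma|+|\kappa|+|w|+e^{-t}\bigl(|\partial w|+|\partial f|\bigr)\le Ce^{-\alpha t}.
\end{equation}

\emph{Step 2: tangential derivatives of all orders.} Consider the balls $\{|y|\le1+C_2e^{-t}\}$ for large $t$. Since $f$ is bounded, we can choose $C_2$ so that they shrink faster than the characteristic speeds of the last equation in \eqref{eq:system}. Fix $m\ge1$. Let $X$, $Y$ and $Z$ be the Euclidean $H^m$ norms of $w$, $(\gamma,\kappa)$ and $f$ on these balls.

We use Moser's product and commutator inequalities \cite[Chapter 13, \S3]{Taylor}, whose constants are uniform because the radii lie in $[1,2]$. In particular, for $|I|\le m$,
\[ \|\partial^I(f\,\partial w)-f\,\partial^I\partial w\|_{L^2}\le C\bigl(\|\partial f\|_{L^\infty}X+\|\partial w\|_{L^\infty}Z\bigr). \]
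Differentiate \eqref{eq:system} up to $m$ times and perform the usual energy estimate. The boundary terms have the favourable sign by the choice of $C_2$. Using \eqref{eq:rough} we find, for almost every $t$,
\begin{align*}
X'&\le-3X+Ce^{-\alpha t}(X+Y+Z),\\
Y'&\le-Y+C_3X+Ce^{-\alpha t}Y,\\
Z'&\le C_3Y+Ce^{-\alpha t}Z,
\end{align*}
for some $C_3\ge1$. So $G=Z+C_3Y+C_3^2X$ satisfies $G'\le Ce^{-\alpha t}G$, and $G$ is bounded. As $m$ is arbitrary, all $y$-derivatives of $f,\gamma,\kappa,w$ are bounded on $\{|y|\le1\}$, uniformly in $t$.

\emph{Step 3: sharp decay.} Write $u=\cO(b)$ if every $y$-derivative of $u$, including $u$ itself, is $O(e^{-bt})$ on $\{|y|\le1\}$. Interpolating between \eqref{eq:rough} and Step 2 gives $\gamma,\kappa,w=\cO(\alpha/2)$.

If $w=\cO(b)$, the last equation gives $\partial_tw+3w=\cO(b+\alpha/2)$. Integration yields
\[ w=\cO(\min\{3,\,b+\alpha/2\}), \]
provided that $b+\alpha/2\ne3$. Equality never occurs in the iteration, because $\alpha$ is irrational. After finitely many steps we reach $w=\cO(3)$. The same iteration in the third equation gives $\kappa=\cO(2)$. The second equation then gives $\gamma=\cO(1)$.

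\emph{Step 4: smoothness.} Put $\tau=e^{-t}$ and write $\gamma=\tau\bar\gamma$, $\kappa=\tau^2\bar\kappa$, $w=\tau^3\bar w$. By Step 3, all $y$-derivatives of $f,\bar\gamma,\bar\kappa,\bar w$ are bounded. The system \eqref{eq:system} becomes
\[ \left\{\begin{aligned}
\partial_\tau f&=\tau\bar\kappa f,\\
\partial_\tau\bar\gamma&=\tau\,(\bar\kappa*\bar\gamma-\ell_1\bar w),\\
\partial_\tau\bar\kappa&=\tau\bar\kappa^2-\ell_2\bar w,\\
\partial_\tau\bar w&=-\tfrac12f_j^a\beta_j\partial_a\bar w+\bar\gamma*\bar w+\tau\,\bar\kappa*\bar w .
\end{aligned}\right. \]
No negative power of $\tau$ appears. By induction on the number of $\tau$-derivatives, all derivatives in $(\tau,y)$ are bounded, so the unknowns extend smoothly to $\tau=0$. The fields $f_i^a\partial_{y^a}$ form an orthonormal frame for $\tau^2g_t$, and $f^{-1}$ is bounded. Hence $\tau^2g=-d\tau^2+\tau^2g_t$ extends to a smooth Lorentzian metric.
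\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
Lemma \ref{lem:basic} and Proposition \ref{prop:decay} supply the hypotheses of Proposition \ref{prop:smooth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
The implication (2)$\Rightarrow$(1) is trivial.

(4)$\Rightarrow$(2). By Theorem \ref{thm:2} every point of $S$ is regular. So $\tau^2g$ extends smoothly to the compact manifold $[0,1]\times S$, and the boundary $\{\tau=0\}$ is spacelike. Causal curves there are uniformly Lipschitz as functions of $\tau$, so every future inextendible one has an endpoint on $\{\tau=0\}$.

(3)$\Rightarrow$(2). Let $S$ be the given Cauchy surface. By Lemma \ref{lem:comparison} the normal exponential map $[0,\infty)\times S\to J^+(S)$ is a local diffeomorphism. It is proper, because global hyperbolicity bounds the lengths of causal curves from $S$ to a compact set. It is therefore a covering map. A future timelike curve from $S$ never returns to $S$, so the covering has one sheet. Thus $J^+(S)$ is a Gaussian region, and \eqref{B} holds on it.

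By Lemma \ref{lem:comparison}, the eigenvalues $k_i$ of $K$ eventually lie in an interval $[a',b']$ with $0<a'\le b'<4a'$. The numbers $l_i=\sqrt{k_i}$ then satisfy the strict triangle inequalities. By Heron's identity,
\[ \theta^2-2|K|^2=(l_1+l_2+l_3)(-l_1+l_2+l_3)(l_1-l_2+l_3)(l_1+l_2-l_3)>0 . \]
Since $|K|^2=\frac13\theta^2(1+2\Sigma^2)$, this says that $\Sigma<1/2$. Compactness of $[a',b']^3$ makes the bound uniform, which is \eqref{S}. By Theorem \ref{thm:1} every point is regular, and we conclude as before.

(1)$\Rightarrow$(3) and (4). Let $\hat g=\Omega^2g$ and $u=-\log\Omega$. We work in a thin compact collar $\{\Omega\le\epsilon\}$ of $\cI$, on which $\Omega$ decreases strictly along future causal curves. For small $\epsilon$ the collar misses a given Cauchy surface of $M$. Every inextendible causal curve therefore crosses its inner boundary $S$ exactly once, so $S$ is a Cauchy surface.

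In the collar we measure tensors with the Riemannian metric formed from $g$ and the unit normal of the level sets of $\Omega$. The curvature of $\hat g$ is bounded, so conformal invariance gives $|W|=O(\Omega^2)$. The transformation law for the scalar curvature is
\[ 12=\Omega^2\operatorname{Scal}_{\hat g}+6\,\Omega\,\Box_{\hat g}\Omega-12\,\hat g(d\Omega,d\Omega). \]
It shows that $g(du,du)=\hat g(d\Omega,d\Omega)=-1+O(\Omega)$. Consequently
\begin{equation}\label{eq:hess}
\nabla^2u=g(du,du)\,g-du\otimes du-\Omega^{-1}\hat\nabla^2\Omega=-g-du\otimes du+O(\Omega).
\end{equation}
In particular the shape operator of $S$ is $I+O(\epsilon)$.

Let $c$ be a future unit normal geodesic from $S$, and put $v=(u\circ c)'$. The reverse Cauchy--Schwarz inequality gives $v\ge1-O(\epsilon)$, and $|c'|\le Cv$. By \eqref{eq:hess},
\[ v'=1-v^2+O(\epsilon)\,v^2,\qquad v(0)=1+O(\epsilon). \]
For small $\epsilon$ it follows that $1/2\le v\le2$. On any bounded parameter interval, $c'$ then remains in a compact subset of $TM$, so $c$ is future complete. Since $|c'|$ is bounded, $A=I+O(\epsilon^2)$ along $c$. This proves (3) for small $\epsilon$.

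As shown above, $J^+(S)$ is then a Gaussian region. Lemma \ref{lem:comparison} gives $K=I+O(\epsilon)$ on it, and (4) follows when $\epsilon$ is small enough.
\end{proof}

\end{document}
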